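\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bC}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\tang}{\operatorname{tang}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\red}{\mathrm{red}}

\title[Birational Automorphism Bounds without Hypotheses on the Quotient]
{Birational Automorphism Bounds for General-Type Foliations on Surfaces
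without Hypotheses on the Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a canonical foliation $\cF$ of general type on a smooth projective
surface $X$. Write $v$ for its volume and $m$ for the least positive integer
with $h^0(mK_{\cF})\geq2$. We prove
\[
  |\Bir(X,\cF)|\leq 2\cdot10^6\,(m^2v+m+2)^9 .
\]
Neither $K_X$ nor a quotient foliation enters this bound. Spicer and Svaldi
asked whether the volume alone bounds the group. We answer this positively for
all foliations of geometric genus at least two, and for all foliations on
irregular surfaces other than irrational pencils. If $\cF$ has no rational
first integral, abelian subgroups have order at most $168(2m+1)^2v$, and on a
rational surface the whole group satisfies a bound linear in $v$. The proofs
rest on a Hurwitz inequality for groups that fix a logarithmic form along the
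leaves. We do not remove the dependence on $m$ in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\bC$.

\subsection*{Background and motivation}

The order of the birational automorphism group of a variety of general type is
at most a constant times its canonical volume. For surfaces this is due to Xiao
\cite{Xia95}, and in every dimension to Hacon, McKernan and Xu \cite{HMX13}.

For a foliation $\cF$ of general type on a surface $X$, the group
$\Bir(X,\cF)$ is finite \cite{PS02}. The bounds of Corr\^ea--Fassarella
\cite{CF14} and Corr\^ea--Muniz \cite{CM19} involve intersection numbers with
$K_X$. The bound of Spicer--Svaldi \cite[Theorem~5.3]{SS23} involves
$\vol(K_{\cF}+\epsilon K_X)$. The following question, raised in \cite{SS23}
and restated in \cite[Question~1.1]{Xu26}, asks whether $K_X$ is needed.

\begin{question}\label{q:main}
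Is $|\Bir(X,\cF)|$ bounded by a function of $\vol(\cF):=\vol(K_{\cF})$, for
canonical foliations of general type on smooth projective surfaces?
\end{question}

S.~Xu \cite[Theorem~1.2]{Xu26} bounds a subgroup $G\subseteq\Bir(X,\cF)$ through
the quotient foliation $\cF/G$. He obtains $|G|\leq56\vol(\cF)$ when
$\kappa(\cF/G)\in\{0,1\}$. When $\kappa(\cF/G)=2$, his coefficient depends on a
pluricanonical index of $\cF/G$, and the case $\kappa(\cF/G)=-\infty$ is not
treated. The hypothesis and the coefficient thus depend on the group that one
wants to bound. Here we give a bound which depends only on the pluricanonical
systems of $\cF$ itself and which holds for every type of quotient.

\subsection*{Pluricanonical indices}

Following \cite{Xu25,Xu26}, put
\[
  \delta_2(\cF):=\min\{m>0\mid h^0(mK_{\cF})\geq2\},
  \qquad p_g(\cF):=h^0(K_{\cF}).
\]
The index $\delta_2(\cF)$ is finite when $\cF$ is of general type, and it
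equals one exactly when $p_g(\cF)\geq2$. Pluricanonical forms pull back under
the quotient map, so $\delta_2(\cF)\leq\delta_2(\cF/G)$.

Fixing $\vol(\cF)$ and $\delta_2(\cF)$ does not give a birationally bounded
class. For example, take the double base changes of a Lefschetz pencil of plane
quartics, branched over more and more smooth fibers. They all have the same
volume and $\delta_2=1$, while their irregularity tends to infinity.

\subsection*{Main results}

\begin{theorem}[Intrinsic automorphism bounds]\label{thm:main}
Let $\cF$ be a canonical foliation of general type on a smooth projective
surface $X$. Put $v=\vol(\cF)$ and $m=\delta_2(\cF)$.
\begin{enumerate}
\item One has
\[
  |\Bir(X,\cF)|\leq 2\cdot10^6\,(m^2v+m+2)^9 .
\]
\item If $\cF$ has no rational first integral, then every abelian subgroup
$A\subseteq\Bir(X,\cF)$ satisfies
\[
  |A|\leq168\,(2m+1)^2\,v .
\]
\end{enumerate}
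\end{theorem}

The linear growth in (2) is optimal. Jouanolou's foliation of degree $d\geq2$
has $m=1$, $v=(d-1)^2$, and an automorphism of order $d^2+d+1$.

\begin{corollary}\label{cor:main}
Keep the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Suppose that $p_g(\cF)\geq2$, or that $q(X)>0$ and $\cF$ is not induced
by a fibration over a curve of positive genus. Then
\[
  |\Bir(X,\cF)|\leq2\cdot10^6\,(v+3)^9 .
\]
In particular, Question~\ref{q:main} has a positive answer for these
foliations.
\item If $X$ is rational and $\cF$ has no rational first integral, then
\[
  |\Bir(X,\cF)|\leq288\cdot168\,(2m+1)^2\,v .
\]
\end{enumerate}
\end{corollary}

These results come from the following inequality. A \emph{logarithmic form} is
a nonzero rational section of $K_{\cF}$ which, on every smooth birational model,
is regular along invariant curves and has at most simple poles along
non-invariant curves.

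\begin{theorem}[Hurwitz inequality for logarithmic forms]\label{thm:log}
Let $\cF$ be a reduced foliation of general type on a smooth projective surface
$X$, and let $\omega$ be a logarithmic form with polar curve $T\subset X$,
possibly empty. If a subgroup $G\subseteq\Bir(X,\cF)$ fixes $\omega$, then
\[
  |G|\leq168\,\vol(K_{\cF}+T).
\]
\end{theorem}

We do not settle Question~\ref{q:main} in full: it remains open along sequences
of foliations with $\delta_2\to\infty$. We also do not obtain a linear bound in
Corollary~\ref{cor:main}(1). Proposition~\ref{prop:linear} shows that such a
bound, even for $p_g\geq2$ only, would give a uniform lower bound for the volumes
of all algebraically integrable foliations of general type. This is an open case
of a question of Hacon and Langer \cite{HL21}; see \cite{GHL26,LZ26}.

\subsection*{Outline of the proof}

A group usually acts on a pluricanonical form through a nontrivial
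representation. The form then does not descend, and the quotient may have no
sections in low degree. We avoid this by differentiating along the leaves. If
$s_1,s_2\in H^0(mK_{\cF})$ are eigenvectors for $G$, the characters disappear
from
\[
  \omega=d_{\cF}\log(s_1/s_2).
\]
This form is fixed by $G$, and its poles lie on a divisor in $|2mK_{\cF}|$. It
descends to a log canonical form on the quotient, and a local formula for the
volume then gives Theorem~\ref{thm:log} and the bound for abelian groups.

For a general group we use the Wronskian of $H^0(mK_{\cF})$ along the leaves.
If it is nonzero, the same local formula produces a point or a curve with a small
orbit. Point stabilizers are abelian up to index two, so they are already
bounded. If the Wronskian is zero, then $\cF$ is a fibration of genus at most
$mv/2+1$. In that case two Weierstrass divisors give a logarithmic form fixed by
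the whole group.

Several ingredients come from earlier work. The passage to a tangency-free
quotient pair is that of \cite{Xu26}. The estimate for invariant curves follows
Pereira--Svaldi \cite{PS19}. Applying the tangency formula to the components of
a canonical divisor is the method by which Guo, Hu and L\"u \cite{GHL26} proved
$\vol(\cF)\geq1/6$ when $p_g(\cF)>0$; they also announce an extension to higher
plurigenera. Section~\ref{sec:local} is an orbifold version of their computation,
with a reduced boundary and an arbitrary weight. L\"u and Zhang
\cite[Lemma~5.1]{LZ26} use an invariant logarithmic differential for
hyperelliptic fibrations. Wronskians along a foliation are the extactic divisors
of \cite{Per01}.

\section{Foliations, boundaries, and nef models}

We refer to \cite{Bru15} for reduced singularities and the index formulas. By
Seidenberg's theorem every foliation has a reduced model on a smooth surface.
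A finite group of birational automorphisms acts biregularly on some such model:
take an equivariant resolution, and then repeatedly blow up all non-reduced
points.

\subsection{Forms along a foliation}

A \emph{$k$-form} is a rational section of $kK_{\cF}$. This notion is
birational. For a prime divisor $E$ over $X$, the order $\ord_E\omega$ is
computed on any smooth model containing $E$, using the saturated foliation on
that model. For a rational function $\varphi$, let $d_{\cF}\varphi$ be the
$1$-form obtained by restricting $d\varphi$ to the leaves. We call $\varphi$ a
\emph{first integral} if $d_{\cF}\varphi=0$. The phrase ``has a rational first
integral'' refers to a nonconstant one.

A \emph{boundary} is a finite sum $\Delta=\sum a_EE$ of non-invariant prime
divisors over $X$, with rational coefficients $a_E\in[0,1]$. Put
\[
  R_k(\cF,\Delta):=\{\,k\text{-forms }\omega\mid
  \ord_E\omega+ka_E\geq0\text{ for every }E\text{ over }X\,\},
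\]
and $\vol(\cF,\Delta):=\limsup_k 2k^{-2}\dim R_k(\cF,\Delta)$. If $\cF$ is
canonical, then $R_k(\cF,0)=H^0(X,kK_{\cF})$.

Suppose that $\cF$ is reduced. Blowing up a point keeps the foliation reduced
and creates an invariant curve. Hence every non-invariant divisor over $X$
already lies on $X$, and
\begin{equation}\label{eq:inclusion}
  R_k(\cF,\Delta)\subseteq H^0\bigl(X,\lfloor k(K_{\cF}+\Delta)\rfloor\bigr).
\end{equation}
We call $\Delta$ \emph{tangency-free} if $\Delta_{\red}$ is smooth, avoids the
singularities of $\cF$, and is everywhere transverse to $\cF$. Any boundary
becomes tangency-free after finitely many blow-ups \cite[\S5.1]{Xu26}.

For a tangency-free boundary, \eqref{eq:inclusion} is an equality; compare
\cite[Lemma~2.2]{Xu26}. Indeed, a blow-up preserves this condition, and the
discrepancy of $K_{\cF}+\Delta$ along the new curve is $0$, $1$, or $1-a_E$,
hence nonnegative.

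\subsection{Nef models}

We use the orbifold setting of \cite[\S\S1--4]{Bru03}. The surface $Y$ may have
cyclic quotient singularities. Near a singular point of order $n$, the foliated
surface $(Y,\cG)$ is the quotient of $(\bC^2,\partial/\partial x)$ by
\begin{equation}\label{eq:action}
  (x,y)\longmapsto(\zeta x,\zeta^ay),\qquad \zeta^n=1,\quad\gcd(a,n)=1 .
\end{equation}
All singularities of $\cG$ are reduced and lie at smooth points of $Y$. Local
intersection and tangency numbers at a point of order $n$ are computed on the
cover and divided by $n$. For a non-invariant irreducible curve $C$,
\begin{equation}\label{eq:tang}
  K_{\cG}\cdot C+C^2=\tang(\cG,C)=\sum_p\tang(\cG,C,p)\geq0 .
\end{equation}

We need the following fact, due to McQuillan \cite{McQ08} and proved in this
form in \cite[\S4]{Bru03}. If an invariant irreducible curve $C$ satisfies
$C^2<0$ and $K_{\cG}\cdot C<0$, then $K_{\cG}\cdot C\geq-1$, and contracting
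$C$ gives a projective foliated surface of the same kind.

\begin{lemma}\label{lem:nef}
Let $\cG$ be a reduced foliation on a smooth projective surface $Y_0$. Let $T$
be a tangency-free reduced boundary such that $K_{\cG}+T$ is big. Then the
negative part of $K_{\cG}+T$ consists of invariant curves disjoint from $T$.
Contracting it gives a surface $Y$ as above, on which $L:=K_{\cG}+T$ is nef and
$L^2=\vol(\cG,T)$. Every automorphism of $(Y_0,\cG,T)$ descends to $Y$.
\end{lemma}

\begin{proof}
We contract curves one at a time, keeping $T$ in the smooth locus. Let $C$ be an
irreducible curve with $(K_{\cG}+T)\cdot C<0$. Bigness gives $C^2<0$. By
\eqref{eq:tang}, $K_{\cG}+T$ has degree zero on the components of $T$, and
positive degree on every other non-invariant curve of negative
self-intersection. So $C$ is invariant and $-1\leq K_{\cG}\cdot C<0$. The number
$T\cdot C$ is a nonnegative integer, and therefore it is zero. Contract $C$ and
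repeat.

The process stops with a nef divisor, and the contracted curves form the support
of the negative part. The last assertion follows from the uniqueness of the
Zariski decomposition.
\end{proof}

We call $(Y,\cG,T)$ the \emph{nef model}. Let $E\subset Y$ be an invariant
irreducible curve whose normalization $\widetilde E$ has genus $\gamma$. The
index formula \cite[\S2]{Bru03} gives
\begin{equation}\label{eq:invariant}
  L\cdot E=2\gamma-2+\sum_{q\in\widetilde E}b_q .
\end{equation}
Here $b_q=1-1/n$ if $q$ lies over a singular point of $Y$ of order $n$. If $q$
lies over $T$ or over a singularity of $\cG$, then $b_q$ is a positive integer.
Otherwise $b_q=0$.

\begin{lemma}\label{lem:invariant}
If $L\cdot E>0$, then $L\cdot E\geq1/42$. If $L\cdot E=0$, then $E$ contains no
singular point of $Y$ of order $n\geq3$.
\end{lemma}

\begin{proof}
The first assertion is the classical bound for a positive expression of the form
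\eqref{eq:invariant}.

Suppose that $L\cdot E=0$. The Hodge index theorem gives $E^2<0$, so by the
Camacho--Sad formula $E$ contains a singularity of $\cG$. Thus some $b_q$ is a
positive integer. If $E$ also contained a point of order $n\geq3$, then
\eqref{eq:invariant} would force $\gamma=0$, and the non-integral $b_q$ would
add up to $1$. This is impossible: one of them lies strictly between $1/2$ and
$1$, and all of them are at least $1/2$.
\end{proof}

\subsection{An upper bound for plurigenera}

The next estimate is of Noether type; compare \cite{LT24,Xu25}. We include the
short proof.

\begin{lemma}\label{lem:noether}
If $\cF$ is a canonical foliation of general type of volume $v$, then
$h^0(mK_{\cF})\leq m^2v+m+2$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Work on a smooth relatively minimal model, with Zariski decomposition
$K_{\cF}=P+N$. Put $r=h^0(mK_{\cF})$, assume $r\geq2$, and let $M$ be the moving
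part of $|mK_{\cF}|$. If $|M|$ maps onto a surface, then $m^2v\geq M^2\geq r-2$.
Otherwise $M\equiv aC$, where $C$ is a nef irreducible curve and $a\geq r-1$.

By \cite[Theorem~8.1]{Bru15}, the support of $N$ is a disjoint union of
Hirzebruch--Jung strings. On each string, $N$ has degree $-1$ on the first curve
and degree $0$ on the others. Let $\Gamma_j$ be the components of $N$, let $Q$
be the inverse of the matrix $(-\Gamma_i\cdot\Gamma_j)$, and put
$c_j=C\cdot\Gamma_j\in\mathbb Z_{\geq0}$. The entries of $Q$ are nonnegative.
Since $\Gamma_j^2\leq-2$ for all $j$, each column of $Q$ is largest on the
diagonal. In particular, the coefficient of $\Gamma_j$ in $N$ is at most
$Q_{jj}$.

The divisor $C^*=C+\sum_{i,j}Q_{ij}c_j\Gamma_i$ is nef and orthogonal to every
$\Gamma_j$. We have
\[
  N\cdot C\leq\sum_jQ_{jj}c_j\leq\sum_{i,j}Q_{ij}c_ic_j\leq C\cdot C^*
  \leq\frac ma\,K_{\cF}\cdot C^*=\frac ma\,P\cdot C .
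\]
Since $K_{\cF}$ is big and $C$ is nef,
$1\leq K_{\cF}\cdot C\leq(1+m/a)\,P\cdot C$. Therefore
\[
  mv\geq aP\cdot C\geq\frac{a^2}{a+m}\geq a-m ,
\]
and $r\leq mv+m+1$.
\end{proof}

\section{Finite quotients of foliated surfaces}

Let $G\subseteq\Bir(X,\cF)$ be a finite group preserving a boundary
$\Delta=\sum a_EE$. Let $\cG$ be the quotient foliation, on a model of the field
$\bC(X)^G$. A prime divisor $E$ over $X$ induces a prime divisor $E'$ over the
quotient, with some ramification index $e_E$. For non-invariant $E$ define
\[
  a_{E'}:=1-\frac{1-a_E}{e_E},\qquad\text{and put}\quad\Delta':=\sum a_{E'}E' .
\]
This sum is finite. Indeed, all non-invariant divisors lie on one reduced model
of $\cG$, and only finitely many curves on that model are branch curves. For
$\Delta=0$, the next lemma is the volume formula of \cite[\S4]{Xu26}.

\begin{lemma}\label{lem:quotient}
One has $R_k(\cG,\Delta')=R_k(\cF,\Delta)^G$ for all $k$. If
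$\vol(\cF,\Delta)>0$, then
\[
  \vol(\cF,\Delta)=|G|\,\vol(\cG,\Delta').
\]
\end{lemma}

\begin{proof}
The $k$-forms on the quotient are the $k$-forms fixed by $G$. Near a general
point of $E$, choose coordinates in which both foliations are given by $dy=0$.
The quotient map is $(x,y)\mapsto(x^{e_E},y)$ if $E$ is non-invariant, and
$(x,y)\mapsto(x,y^{e_E})$ if $E$ is invariant. Accordingly,
\[
  \ord_E\omega+k=e_E(\ord_{E'}\omega+k)
  \qquad\text{or}\qquad
  \ord_E\omega=e_E\ord_{E'}\omega .
\]
In both cases $\ord_E\omega+ka_E=e_E(\ord_{E'}\omega+ka_{E'})$. This proves the
first assertion.

Write $R_k=R_k(\cF,\Delta)$ and $n=|G|$. By bigness, a primitive element of
$\bC(X)$ over $\bC(X)^G$ can be written as $s/t$, with $s,t$ in some $R_j$. The
forms $\sigma_i=s^it^{n-1-i}$, $0\leq i<n$, lie in $R_l$ with $l=j(n-1)$. They
are a basis of the space of $l$-forms over $\bC(X)^G$. Hence the maps
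\[
  (R_k^G)^{n}\to R_{k+l},\quad(\omega_i)\mapsto\sum_i\omega_i\sigma_i,
  \qquad\quad
  R_k\to(R_{k+l}^G)^{n},\quad
  \omega\mapsto\Bigl(\sum_{g\in G}g^*(\omega\sigma_i)\Bigr)_i
\]
are injective, the second because the trace pairing is nondegenerate. Comparing
dimensions as $k\to\infty$ gives the volume formula.
\end{proof}

\section{A local formula for adjoint volumes}\label{sec:local}

Let $(Y,\cG,T)$ be a nef model and put $L=K_{\cG}+T$. Suppose that
$0\neq\omega\in R_k(\cG,T)$, and set
\[
  D:=\dv(\omega)+kT\in|kL| .
\]
Let $C_i$ be the non-invariant components of $D$ which are not contained in $T$,
and let $d_i\geq1$ be their multiplicities. For $p\in Y$ define
\begin{align*}
  \mu_{i,p}&:=d_i\tang(\cG,C_i,p)+d_i(T\cdot C_i)_p
     +\bigl((D-d_iC_i)\cdot C_i\bigr)_p,\\
  I_p&:=\frac1k\sum_i\frac{d_i}{k+d_i}\,\mu_{i,p}.
\end{align*}
These numbers are nonnegative. Every automorphism of $(Y,\cG,T)$ that preserves
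$D$ also preserves the function $p\mapsto I_p$.

\begin{theorem}[Local formula]\label{thm:local}
Assume that $L\cdot E=0$ for every invariant component $E$ of $D$. Then
\[
  L^2=\sum_pI_p,
\]
and every nonzero $I_p$ is at least $1/\bigl(k(k+1)(k+2)\bigr)$.
\end{theorem}

\begin{proof}
By \eqref{eq:tang} and the relation $D\sim kL$,
\[
  L\cdot C_i=\tang(\cG,C_i)-C_i^2+T\cdot C_i,\qquad
  kL\cdot C_i=d_iC_i^2+(D-d_iC_i)\cdot C_i .
\]
Eliminating $C_i^2$ gives $(k+d_i)L\cdot C_i=\sum_p\mu_{i,p}$. The other
components of $D$ have $L$-degree zero. So $kL^2=\sum_id_iL\cdot C_i$, which is
the formula.

Now suppose that $I_p>0$, and let $n$ be the order of $p$, with $n=1$ at a
smooth point. If $n\leq2$, some $\mu_{i,p}$ is at least $1/2$. Since
$d_i/(k+d_i)\geq1/(k+1)$, we get $I_p\geq1/(2k(k+1))$, which suffices.

Assume $n\geq3$. Then $p\notin T$, and by Lemma~\ref{lem:invariant} no invariant
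component of $D$ passes through $p$. On the local cover,
$\omega=f(x,y)\,dx^k$ with $f$ holomorphic and $f(x,0)\not\equiv0$. Put
$M=\ord_xf(x,0)$. The form $\omega$ is fixed by the action \eqref{eq:action},
so $n$ divides $M+k$. In particular,
\begin{equation}\label{eq:order}
  n\leq M+k .
\end{equation}

By the theorems of Weierstrass and Puiseux,
\[
  f=(\text{unit})\cdot\prod_{j=1}^s\bigl(x-x_j(y)\bigr)^{m_j},
  \qquad\sum_jm_j=M,
\]
where the $x_j$ are distinct Puiseux series vanishing at $y=0$. Let $J_i$ index
the roots lying over $C_i$, so that $m_j=d_i$ for $j\in J_i$. The preimage of
$C_i$ has reduced equation $f_i=\prod_{j\in J_i}(x-x_j)$, and its tangency number
is its intersection number with $\partial f_i/\partial x$. Therefore
\[
  n\mu_{i,p}=\sum_{j\in J_i}\sum_{l\neq j}m_l\ord_y(x_j-x_l),
\]
and
\[
  I_p=\frac1{nk}\sum_{j=1}^s\frac{m_j}{k+m_j}
      \sum_{l\neq j}m_l\ord_y(x_j-x_l).
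\]

Since $I_p>0$, we have $s\geq2$, and so $M\geq2$. Each $x_j$ is a power series
in $y^{1/e}$ for some $e\leq s$, without constant term. Hence
$\ord_y(x_j-x_l)\geq1/s$, and
\[
  I_p\geq\frac{1}{nk(k+1)s}\sum_{j=1}^s(M-m_j)
  =\frac{(s-1)M}{snk(k+1)}\geq\frac{M}{2nk(k+1)} .
\]
By \eqref{eq:order}, $M/n\geq M/(M+k)\geq2/(k+2)$. The estimate follows.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $T$ be a reduced boundary for a foliation $\cG$. If $\vol(\cG,T)>0$ and
$R_1(\cG,T)\neq0$, then $\vol(\cG,T)\geq1/42$.
\end{corollary}

\begin{proof}
Pass to a reduced tangency-free model and then to the nef model, and take $k=1$.
If $D$ has an invariant component $E$ with $L\cdot E>0$, then
$L^2=L\cdot D\geq L\cdot E\geq1/42$. Otherwise Theorem~\ref{thm:local} gives
$L^2\geq1/6$.
\end{proof}

\section{Groups fixing a logarithmic form}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The group $G$ is finite by \cite{PS02}. It preserves $T$, regarded as a set of
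divisors over $X$, and $\omega\in R_1(\cF,T)^G$.

Let $(\cG,\Delta')$ be the quotient of $(\cF,T)$, taken on a reduced
tangency-free model. Write
\[
  \Delta'=T'+\Theta,\qquad B:=T'+\Theta_{\red},
\]
where $T'$ is the reduced image of $T$. The coefficients of $\Theta$ have the
form $1-1/e$ with $e\geq2$. By Lemma~\ref{lem:quotient}, $K_{\cG}+\Delta'$ is
big, and $\omega$ descends to a nonzero section of
\[
  \lfloor K_{\cG}+\Delta'\rfloor=K_{\cG}+T' .
\]
So $K_{\cG}+B$ is big and has a nonzero section. Corollary~\ref{cor:gap} gives
$\vol(K_{\cG}+B)\geq1/42$.

On the other hand, the divisor
\[
  2(K_{\cG}+\Delta')-(K_{\cG}+B)=(K_{\cG}+T')+(2\Theta-\Theta_{\red})
\]
is linearly equivalent to an effective $\mathbb Q$-divisor. Hence
$4\vol(K_{\cG}+\Delta')\geq1/42$. Note that we have not assumed $K_{\cG}$ to be
pseudo-effective. By \eqref{eq:inclusion} and Lemma~\ref{lem:quotient},
\[
  \vol(K_{\cF}+T)\geq\vol(\cF,T)=|G|\,\vol(K_{\cG}+\Delta')\geq\frac{|G|}{168}.
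  \qedhere
\]
\end{proof}

We apply the theorem to logarithmic derivatives.

\begin{proposition}\label{prop:dlog}
Let $\cF$ be a reduced foliation of general type on a smooth projective surface
$X$, and let $G\subseteq\Bir(X,\cF)$. Let $\varphi\in\bC(X)^*$ satisfy the
following conditions.
\begin{enumerate}
\item The function $\varphi$ is not a first integral, but $g^*\varphi/\varphi$
is a first integral for every $g\in G$.
\item The non-invariant zeros and poles of $\varphi$ lie on an effective integral
divisor $Z$, and $tK_{\cF}-Z$ is pseudo-effective for some $t>0$.
\end{enumerate}
Then $|G|\leq168\,(1+t)^2\vol(\cF)$.
\end{proposition}

\begin{proof}
By (1), the form $\omega=d_{\cF}\varphi/\varphi$ is nonzero and fixed by $G$.
Let $E$ be a prime divisor on any smooth model. Near a general point of $E$,
choose a local equation $z$ of $E$ and a generator $\partial$ of the foliation.
Then
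\[
  \frac{\partial\varphi}{\varphi}
  =\ord_E(\varphi)\,\frac{\partial z}{z}+(\text{regular}).
\]
This has at most a simple pole, and it is regular if $E$ is invariant or if
$\ord_E\varphi=0$. Thus $\omega$ is a logarithmic form whose polar curve
satisfies $T\leq Z$. By (2), $\vol(K_{\cF}+T)\leq(1+t)^2\vol(\cF)$. Now apply
Theorem~\ref{thm:log}.
\end{proof}

\section{Wronskians and birational automorphism bounds}

Let $\cF$, $v$ and $m$ be as in Theorem~\ref{thm:main}, and put
$G=\Bir(X,\cF)$. We may assume that $\cF$ is reduced and that $G$ acts
biregularly on $X$. Set
\[
  V=H^0(X,mK_{\cF}),\qquad r=\dim V\geq2,\qquad w=rm+\binom r2 .
\]

Choose a basis $s_1,\dots,s_r$ of $V$. If $\partial$ is a local generator of
$T_{\cF}$ and $\theta$ is the dual generator of $K_{\cF}$, write
$s_i=f_i\theta^m$. The expressions
\[
  \det\bigl(\partial^{\,j-1}f_i\bigr)_{1\leq i,j\leq r}\;\theta^w
\]
glue to a section $W\in H^0(X,wK_{\cF})$, the \emph{Wronskian} of $V$. A change
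of basis multiplies $W$ by a constant. By the classical Wronskian criterion,
$W=0$ if and only if the $s_i$ are linearly dependent over the field of first
integrals. In particular, $W\neq0$ if $\cF$ has no rational first integral.

\subsection{Nonzero Wronskian}

\begin{proposition}\label{prop:nonzero}
Suppose that $W\neq0$, and put $\alpha=168(2m+1)^2v$. Then every abelian
subgroup of $G$ has order at most $\alpha$, and
\[
  |G|\leq340\,\alpha\,w^3v .
\]
\end{proposition}

\begin{proof}
Let $A\subseteq G$ be abelian, and choose the basis $s_i$ to consist of
eigenvectors for $A$. Since $W\neq0$, the function $\varphi=s_1/s_2$ is not a
first integral, while $g^*\varphi/\varphi$ is constant for $g\in A$.
Proposition~\ref{prop:dlog}, with $Z=\dv(s_1s_2)$ and $t=2m$, gives
$|A|\leq\alpha$.

Now pass to the nef model $Y$ with empty boundary. The group $G$ acts on $Y$,
and $L=K_{\cF}$ satisfies $L^2=v$. We claim that
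\begin{equation}\label{eq:stabilizer}
  |G_p|\leq2\alpha\qquad\text{for every }p\in Y .
\end{equation}
Indeed, the lifts of $G_p$ to the smooth local cover of $Y$ at $p$ form a finite
group, which acts faithfully on the tangent plane. If the foliation is regular
there, this group preserves a line and is abelian. If $p$ is a reduced
singularity, the group permutes the two eigenlines of the linear part. So $G_p$
has an abelian subgroup of index at most two, and \eqref{eq:stabilizer} follows.

The divisor $D=\dv(W)\in|wL|$ is preserved by $G$. There are two cases.

\smallskip
\emph{Every invariant component of $D$ has $L$-degree zero.}
By Theorem~\ref{thm:local}, the set $\{p\mid I_p>0\}$ is nonempty and has at most
$w(w+1)(w+2)v$ elements. It is preserved by $G$. Thus \eqref{eq:stabilizer}
gives
\[
  |G|\leq2\alpha\,w(w+1)(w+2)\,v\leq340\,\alpha\,w^3v .
\]

\smallskip
\emph{Some invariant component $E$ of $D$ has $L\cdot E>0$.}
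All translates of $E$ are components of $D$, so
\begin{equation}\label{eq:orbit}
  [G:G_E]\,L\cdot E\leq L\cdot D=wv .
\end{equation}
Let $\gamma$ be the genus of $\widetilde E$. The kernel of the action of $G_E$
on $\widetilde E$ has order at most $2\alpha$ by \eqref{eq:stabilizer}. If
$\gamma\geq2$, Hurwitz's bound and \eqref{eq:invariant} give
\[
  |G_E|\leq2\alpha\cdot84(\gamma-1)\leq84\,\alpha\,L\cdot E .
\]
If $\gamma\leq1$, let $h$ be the number of points $q\in\widetilde E$ with
$b_q>0$. By \eqref{eq:invariant} and Lemma~\ref{lem:invariant},
\[
  1\leq h\leq2L\cdot E+4\leq170\,L\cdot E .
\]
The group $G_E$ permutes these points, so $|G_E|\leq2\alpha h\leq340\,\alpha\,L\cdot E$.
In either situation, \eqref{eq:orbit} yields $|G|\leq340\,\alpha\,wv$.
\end{proof}

\subsection{Fibrations}

\begin{proposition}\label{prop:fibration}
If $\cF$ is induced by a fibration $f\colon X\to B$ of genus $g$, then
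$|G|\leq672\,g^8v$.
\end{proposition}

\begin{proof}
Since $K_{\cF}$ is big, $g\geq2$. The group $G$ preserves the field $\bC(B)$ of
first integrals.

We first reduce to the semistable case. Choose a finite cover $B'\to B$ over
which $f$ has semistable reduction, and enlarge it so that it is Galois over
$B/G$. The compositum $\bC(X)\bC(B')$ is Galois over $\bC(X)^G$. Its Galois group
preserves $\bC(B')$, and hence the induced foliation. This group has order
$|G|\deg(B'/B)$. The extension $\bC(X)\bC(B')/\bC(X)$ is unramified along
horizontal divisors, so by Lemma~\ref{lem:quotient} the volume is also
multiplied by $\deg(B'/B)$.

We may therefore assume that $f$ is semistable and relatively minimal. Then
$\cF$ is reduced and $K_{\cF}=K_{X/B}$. This divisor is nef, since it is
nonnegative on fiber components and its negative part is invariant by
Lemma~\ref{lem:nef}. If $\delta(f)$ is the number of nodes in the fibers, the
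formulas of Noether and Riemann--Roch give
\begin{equation}\label{eq:hodge}
  \deg f_*\mathcal O_X(jK_{\cF})=\frac{v+\delta(f)}{12}+\binom j2v>0
  \qquad(j\geq1).
\end{equation}

Let $r_j$ be the rank of this bundle and put $w_j=jr_j+\binom{r_j}{2}$. Thus
\[
  w_1=\frac{g(g+1)}2,\qquad w_j=\frac{(2j-1)^2g(g-1)}2\quad(j\geq2).
\]
Taking Wronskians of local frames defines a nonzero morphism
\[
  f^*\det f_*\mathcal O_X(jK_{\cF})\longrightarrow\mathcal O_X(w_jK_{\cF}).
\]
Let $W_j\geq0$ be its zero divisor. By \eqref{eq:hodge}, $w_jK_{\cF}-W_j$ is
numerically a positive multiple of a fiber.

Let $\sigma_j$ be the Wronskian of a basis over $\bC(B)$. It is a $w_j$-form,
and the horizontal part of its divisor is that of $W_j$. Each element of $G$
multiplies $\sigma_j$ by an element of $\bC(B)^*$. Take $j=g+1$ and put
\[
  \varphi=\sigma_j^{\,w_1}/\sigma_1^{\,w_j}\in\bC(X)^* .
\]

We claim that $\varphi$ is not constant on a general fiber $F$. Let $q\in F$ be
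a Weierstrass point, so that $\sigma_1|_F$ vanishes at $q$. Let
$a_0<\dots<a_{r_j-1}$ be the vanishing orders of $H^0(jK_F)$ at $q$. Since
$\deg jK_F=r_j+g-1$, we have $a_i\leq i+g$ for all $i$. By Riemann--Roch,
$a_i=i$ for $i<r_j-g$. Hence
\[
  \ord_q(\sigma_j|_F)=\sum_i(a_i-i)\leq g^2 .
\]
For $j=g+1$ one has $w_j>g^2w_1$. So $\varphi|_F$ has a pole at $q$, which
proves the claim.

Proposition~\ref{prop:dlog} now applies with $Z=W_1+W_j$ and $t=w_1+w_j$. Since
$1+t=2g^4-g^2+1\leq2g^4$, it gives $|G|\leq168\cdot4g^8v$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cF$ has no rational first integral, then $W\neq0$, and (2) is contained in
Proposition~\ref{prop:nonzero}.

For (1), put $\rho=m^2v+m+2>3$. By Lemma~\ref{lem:noether}, $r\leq\rho$, and so
$w\leq2\rho^2$. Also $v\leq\rho$ and $\alpha\leq1512\rho$. If $W\neq0$,
Proposition~\ref{prop:nonzero} gives
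\[
  |G|\leq340\cdot1512\cdot8\,\rho^8\leq2\cdot10^6\rho^9 .
\]

Suppose that $W=0$. Then $\cF$ has a rational first integral. Being reduced, it
is induced by a fibration $f\colon X\to B$, say of genus $g$. The sections $s_i$
are linearly dependent over $\bC(B)$, so a nonzero element of $V$ vanishes on a
general fiber $F$. Write $K_{\cF}=P+N$ for the Zariski decomposition. By
Lemma~\ref{lem:nef}, $N$ is vertical. Hence
\[
  mv=P\cdot mK_{\cF}\geq P\cdot F=K_{\cF}\cdot F=2g-2 .
\]
Thus $g\leq\rho$, and Proposition~\ref{prop:fibration} gives $|G|\leq672\rho^9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If $p_g(\cF)\geq2$, apply Theorem~\ref{thm:main} with $m=1$.

Otherwise $q(X)>0$ and $p_g(\cF)\leq1$. Consider the $G$-equivariant restriction
map
\[
  H^0(X,\Omega^1_X)\longrightarrow H^0(X,K_{\cF}).
\]
If its kernel had dimension at least two, the Castelnuovo--de Franchis theorem
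would make $\cF$ a fibration over a curve of genus at least two. If $q(X)=1$ and
the kernel were nonzero, $\cF$ would be the Albanese fibration. Both cases are
excluded. So $q(X)\leq2$, and the image is spanned by one nonzero form $\omega$.

The group $G$ acts on $\omega$ by a character $\chi$. The values of $\chi$ are
roots of unity which occur as eigenvalues on the lattice $H^1(X,\mathbb Z)$, of
rank at most four. Hence $\chi$ has order at most $12$. Theorem~\ref{thm:log},
applied to $\ker\chi$ with $T=\varnothing$, gives $|G|\leq12\cdot168\,v$. This is
smaller than the asserted bound.

(2) Every finite subgroup of the plane Cremona group has an abelian subgroup of
index at most $288$ \cite{PrS17}. Combine this with Theorem~\ref{thm:main}(2).
\end{proof}

\begin{remark}
If $p_g(\cF)=1$, Theorem~\ref{thm:log} shows that the kernel of the action of
$\Bir(X,\cF)$ on $H^0(K_{\cF})$ has order at most $168v$. The image of this
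action is cyclic. In general we can bound its order only in terms of $v$ and
$\delta_2(\cF)$.
\end{remark}

\subsection{On linear bounds}

The last statement shows what a linear form of Corollary~\ref{cor:main}(1) would
imply.

\begin{proposition}\label{prop:linear}
Suppose that there is a constant $c$ such that $|\Bir(X,\cF)|\leq c\vol(\cF)$ for
all canonical foliations of general type with $p_g(\cF)\geq2$. Then every
algebraically integrable foliation of general type on a surface has volume at
least $1/c$.
\end{proposition}

\begin{proof}
Let the foliation be induced by $f\colon X\to B$, and let $v$ be its volume.
After a finite base change, $f$ is semistable, and its Hodge bundle has positive
degree by \eqref{eq:hodge}. The dual bundle is then not nef. So, after a further
finite base change, the Hodge bundle contains a line bundle $M$ of positive
degree.

Choose two independent sections of some power $M^{\otimes n}$, and pass to a
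cover on which both have $n$-th roots. These roots are independent sections of
$M$. Finally, take the Galois closure over $B$, with group $H$.

The Hodge bundle of a semistable fibration commutes with base change, so the
resulting foliation has $p_g\geq2$. The group $H$ acts faithfully on it, and its
volume is $|H|v$ by Lemma~\ref{lem:quotient}. Therefore $|H|\leq c\,|H|\,v$.
\end{proof}

\begin{thebibliography}{HMX13}

\bibitem[Bru03]{Bru03}
M.~Brunella, \emph{Foliations on complex projective surfaces}, in: Dynamical
Systems, Part~II, Scuola Normale Superiore, Pisa, 2003; arXiv:math/0212082.

\bibitem[Bru15]{Bru15}
M.~Brunella, \emph{Birational Geometry of Foliations}, IMPA Monographs~1,
Springer, 2015.

\bibitem[CF14]{CF14}
M.~Corr\^ea and T.~Fassarella, \emph{On the order of the automorphism group of
foliations}, Math. Nachr. \textbf{287} (2014).

\bibitem[CM19]{CM19}
M.~Corr\^ea and A.~Muniz, \emph{Polynomial bounds for automorphisms groups of
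foliations}, Rev. Mat. Iberoam. \textbf{35} (2019).

\bibitem[GHL26]{GHL26}
Z.~Guo, B.~Hu and X.~L\"u, \emph{The volume of foliated surfaces with geometric
genus one}, arXiv:2610.19788.

\bibitem[HL21]{HL21}
C.~D.~Hacon and A.~Langer, \emph{On birational boundedness of foliated
surfaces}, J. Reine Angew. Math. \textbf{770} (2021).

\bibitem[HMX13]{HMX13}
C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of
varieties of general type}, Ann. of Math. \textbf{177} (2013).

\bibitem[LT24]{LT24}
X.~L\"u and S.-L.~Tan, \emph{The Poincar\'e problem for a foliated surface},
arXiv:2404.16293.

\bibitem[LZ26]{LZ26}
X.~L\"u and J.~Zhang, \emph{The volume of foliations induced by hyperelliptic
fibrations}, arXiv:2612.30027.

\bibitem[McQ08]{McQ08}
M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q.
\textbf{4} (2008).

\bibitem[Per01]{Per01}
J.~V.~Pereira, \emph{Vector fields, invariant varieties and linear systems},
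Ann. Inst. Fourier \textbf{51} (2001).

\bibitem[PS02]{PS02}
J.~V.~Pereira and P.~Fern\'andez S\'anchez, \emph{Transformation groups of
holomorphic foliations}, Comm. Anal. Geom. \textbf{10} (2002).

\bibitem[PS19]{PS19}
J.~V.~Pereira and R.~Svaldi, \emph{Effective algebraic integration in bounded
genus}, Algebr. Geom. \textbf{6} (2019).

\bibitem[PrS17]{PrS17}
Yu.~Prokhorov and C.~Shramov, \emph{Jordan constant for Cremona group of
rank~$3$}, Mosc. Math. J. \textbf{17} (2017); arXiv:1608.00709.

\bibitem[SS23]{SS23}
C.~Spicer and R.~Svaldi, \emph{Effective generation for foliated surfaces:
results and applications}, J. Reine Angew. Math. \textbf{795} (2023).

\bibitem[Xia95]{Xia95}
G.~Xiao, \emph{Bound of automorphisms of surfaces of general type, II},
J. Algebraic Geom. \textbf{4} (1995).

\bibitem[Xu25]{Xu25}
S.~Xu, \emph{Noether-type inequalities for big divisors via control of the
negative part}, arXiv:2510.08089.

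\bibitem[Xu26]{Xu26}
S.~Xu, \emph{Birational automorphism bounds for general-type foliations on
surfaces via pluricanonical indices}, arXiv:2608.29900.

\end{thebibliography}

\end{document}
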